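\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\PH}{\operatorname{PH}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\one}{\mathbf 1}
\newcommand{\concat}{\mathbin{{}^\frown}}
\newcommand{\sd}{\mathbin{\triangle}}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=2pt}

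\title[Higher partition hypotheses and failures of square]
{Higher partition hypotheses and consecutive failures of square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E02. Secondary 03E05, 03E45, 03E55, 55N05}
\keywords{Partition hypotheses, \v{C}ech cohomology, square principles,
stepping up, Woodin cardinals}

\begin{document}
\begin{abstract}
The partition hypothesis $\PH_1(\omega_2)$ is equiconsistent with a weakly
compact cardinal. We show that its higher-dimensional analogues are much
stronger. For regular $\nu$, we prove in $\ZFC$ that $\PH_{n+1}(\nu^+)$
implies $\PH_n(\nu)$. We also prove that $\square(\omega_2)$ makes
$\check H^n(\omega_{n+1},B)$ nonzero for every $n\geq1$ and suitable $B$,
with no assumption on the cardinals above $\omega_2$.
For each $n\geq2$, both $\PH_n(\omega_{n+1})$ and the vanishing of the
$n$th cohomology of $\omega_{n+1}$ imply that $\square(\omega_2)$ and
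$\square_{\omega_2}$ fail. The same holds for
$\check H^1(\omega_3,\Z)=\check H^2(\omega_3,\Z)=0$.
Thus, each of these statements gives an inner model with a proper class of
strong cardinals, and gives Projective Determinacy if
$2^{\aleph_0}\leq\aleph_2$.
\end{abstract}
\maketitle

\section{The results}\label{sec:results}

Throughout, $A$ is a nontrivial abelian group and $A^{(\kappa)}$ is the
direct sum of $\kappa$ copies of $A$. We write $\check H^n(\kappa,A)$ for the
\v{C}ech cohomology of the ordinal $\kappa$ with coefficients in the sheaf of
locally constant $A$-valued functions. The partition hypotheses
$\PH_n(\kappa,\lambda)$ of Bannister--Bergfalk--Moore--Todorcevic~\cite{BBMT}
are recalled in Section~\ref{sec:descent}. We omit $\lambda$ when it is
$\omega$. For regular $\kappa$ and $n\geq1$, the hypothesis $\PH_n(\kappa)$
implies $\check H^n(\kappa,A)=0$ for every $A$ \cite[Theorem~6.6]{Li}.

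Since $\PH_n(\omega_n)$ is false~\cite{BBMT}, the first cardinal at which
$\PH_n$ can hold is $\omega_{n+1}$. Eskew--Hayut~\cite[Section~7.6]{EH}
obtained all the statements $\PH_n(\omega_{n+1})$ from a huge cardinal,
addressing \cite[Question~9.5]{BBMT}. Li~\cite{Li} then showed that
$\PH_1(\omega_2)$ holds after the L\'evy collapse of a weakly compact cardinal
to $\omega_2$, which is optimal. For $n\geq2$, the lower bound recorded in
\cite{BBMT,Li} is still one weakly compact cardinal. On the cohomological
side, Bergfalk--Lambie-Hanson~\cite{BLH} asked under what conditions
$\check H^2(\omega_3,A)$ can vanish.

Our main theorem shows that Li's equiconsistency has no analogue in any higher
dimension.

\begin{theorem}\label{thm:main}
Assume one of the following.
\begin{enumerate}
\item $\PH_n(\omega_{n+1})$ holds for some $n\geq2$.
\item $\check H^n(\omega_{n+1},A^{(\omega_{n+1})})=0$ for some $n\geq2$ and
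some nontrivial $A$.
\item $\check H^1(\omega_3,A)=\check H^2(\omega_3,A)=0$ for some nontrivial $A$.
\end{enumerate}
Then $\square(\omega_2)$ and $\square_{\omega_2}$ both fail. Hence, there is an
inner model with a proper class of strong cardinals.
If $2^{\aleph_0}\leq\aleph_2$, then Projective Determinacy holds.
If $2^{\aleph_1}=\aleph_2$, then $\mathsf{AD}$ holds in $L(\mathbb R)$.
\end{theorem}

The passage from the two failures of square to inner models is due to
Schimmerling and Steel (Fact~\ref{fact:inner}). The work here is to show that
a hypothesis about $\omega_{n+1}$ constrains the cardinals below it.
For the partition hypotheses, there is an exact descent theorem.

\begin{theorem}\label{thm:descent}
Let $\nu$ be an infinite regular cardinal, let $\lambda$ be infinite, and let
$n<\omega$. Then
\[
 \PH_{n+1}(\nu^+,\lambda)\ \Longrightarrow\ \PH_n(\nu,\lambda).
\]
\end{theorem}

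Thus, $\PH_n(\omega_{n+1})$ implies $\PH_k(\omega_{k+1})$ for every $k\leq n$.
For cohomology, we prove two stepping-up theorems.

\begin{theorem}\label{thm:cohomology}
Let $\mu$ be uncountable regular, let $\nu=\mu^+$, and let $\kappa=\nu^{+k}$,
where $k<\omega$.
\begin{enumerate}
\item If $\square(\nu)$ holds, then $\check H^{k+1}(\kappa,A^{(\kappa)})\ne0$.
\item If $\mu\geq\omega_2$ and $\square_\mu$ holds, then
$\check H^{k+2}(\kappa,A^{(\kappa)})\ne0$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:fixed}
Let $\mu$ be uncountable regular and let $\nu=\mu^+$.
If $\check H^1(\nu^+,A)=\check H^2(\nu^+,A)=0$, then $\square(\nu)$ and
$\square(\nu^+)$ both fail.
\end{theorem}

The earlier stepping-up construction of \cite[Section~3]{BLH} uses square and
diamond at the cardinal on which the new coherent family is built.
Theorem~\ref{thm:cohomology} assumes nothing above $\nu$. In particular, over a
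model of $\square(\omega_2)$, no large cardinal yields $\PH_2(\omega_3)$ or the
vanishing of the second cohomology of $\omega_3$ by a L\'evy collapse to
$\omega_3$. Also, the separation of $\check H^1(\omega_3,A)$ from
$\check H^2(\omega_3,A)$ in \cite[Theorem~1.3]{Li} holds in the collapse
itself, without further forcing (Corollary~\ref{cor:levy}).

We do not determine the exact consistency strength of the statements in
Theorem~\ref{thm:main}, and we do not improve the upper bound of~\cite{EH}.

\section{Subadditive functions and descent}\label{sec:descent}

\subsection{Definitions}

Let $\kappa$ be an infinite regular cardinal. For tuples $s,t$ from $\kappa$,
possibly with repetitions, $s\unlhd t$ means that $s$ is a subsequence of $t$.
A \emph{full $r$-flag} is a chain $s_1\unlhd\cdots\unlhd s_r$ with $|s_j|=j$.
A map $F$ from the nonempty tuples of length at most $r$ to $\kappa$ is
\emph{$r$-cofinal} if $\alpha\leq F((\alpha))$ for all $\alpha$, and
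$F(s)\leq F(t)$ whenever $s\unlhd t$. The statement $\PH_n(\kappa,\lambda)$
says that for every $c:\kappa^{n+1}\to\lambda$ there is an $(n+1)$-cofinal $F$
such that $c(F(s_1),\ldots,F(s_{n+1}))$ is the same for all full $(n+1)$-flags.
Ignoring the last coordinate shows that $\PH_{n+1}(\kappa,\lambda)$ implies
$\PH_n(\kappa,\lambda)$.

Let $\nu$ be infinite regular. A \emph{$\rho$-function for $\nu$} is a symmetric
map $\rho:\nu^+\times\nu^+\to\nu$, zero on the diagonal, such that the sets
$B_\eta(\beta)=\{\alpha\leq\beta:\rho(\alpha,\beta)\leq\eta\}$ have size less
than $\nu$, and
\begin{equation}\label{eq:sub}
 \alpha\leq\beta\leq\gamma,\ \ \rho(\beta,\gamma)\leq\eta
 \quad\Longrightarrow\quad
 \bigl(\rho(\alpha,\beta)\leq\eta\iff\rho(\alpha,\gamma)\leq\eta\bigr).
\end{equation}
Such functions are due to Todorcevic~\cite[Section~9.1]{Walks}. We include a
construction.

\begin{lemma}\label{lem:rho}
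Every infinite regular $\nu$ has a $\rho$-function.
\end{lemma}
\begin{proof}
By recursion on $\beta$, we define an increasing sequence
$\langle B_\eta(\beta):\eta<\nu\rangle$ of sets of size less than $\nu$, with
union $\beta+1$, such that $\beta\in B_0(\beta)$ and
$B_\eta(\alpha)=B_\eta(\beta)\cap(\alpha+1)$ for $\alpha\in B_\eta(\beta)$.
Then $\rho(\alpha,\beta)=\min\{\eta:\alpha\in B_\eta(\beta)\}$, for
$\alpha\leq\beta$, is as required.

Let $B_\eta(0)=\{0\}$ and $B_\eta(\beta+1)=B_\eta(\beta)\cup\{\beta+1\}$.
For limit $\beta$, fix an increasing cofinal sequence
$\langle\beta_j:j<\cf(\beta)\rangle$. Let $i(\eta)$ be the largest
$i\leq\min\{\eta,\cf(\beta)\}$ such that $\beta_j\in B_\eta(\beta_k)$ for all
$j<k<i$. Put
$B_\eta(\beta)=\{\beta\}\cup\bigcup_{j<i(\eta)}B_\eta(\beta_j)$.
The sets $B_\eta(\beta_j)$ in this union end-extend one another. Regularity of
$\nu$ gives the size bound, and shows that every $j<\cf(\beta)$ is eventually
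below $i(\eta)$.
\end{proof}

The \emph{canonical functions} of $\rho$ are
$f_\beta(\eta)=\otp B_\eta(\beta)<\nu$. By \eqref{eq:sub},
\begin{equation}\label{eq:canonical}
 \alpha<\beta,\ \ \rho(\alpha,\beta)\leq\eta
 \quad\Longrightarrow\quad f_\alpha(\eta)<f_\beta(\eta).
\end{equation}

\subsection{Descent along the lowest vertex}

We measure the vertices of a flag by their distance from its lowest vertex.
The color also records the order of these distances. A similar device appears
in the proof of \cite[Theorem~6.4]{Li}.

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
Fix a $\rho$-function $\rho$ for $\nu$ and a coloring $d:\nu^{n+1}\to\lambda$.
Color $(x_0,\ldots,x_{n+1})\in(\nu^+)^{n+2}$ by the pair consisting of
\[
 d\bigl(\rho(x_0,x_1),\ldots,\rho(x_0,x_{n+1})\bigr)
 \quad\text{and}\quad
 \{j\in[1,n]:\rho(x_0,x_{j+1})<\rho(x_0,x_j)\}.
\]
There are $\lambda$ colors. Let $F$ be an $(n+2)$-cofinal map on which the color
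is constantly $(i,K)$. Write $y_\alpha=F((\alpha))$.

We first note that there is no sequence
$\langle\eta_\alpha:\alpha<\nu^+\rangle$ in $\nu$ such that
\begin{equation}\label{eq:no-bounds}
 \forall\alpha<\beta\ \ \exists z\geq y_\alpha,y_\beta\quad
 \rho(y_\alpha,z)\leq\eta_\alpha\ \wedge\ \rho(y_\beta,z)\leq\eta_\beta.
\end{equation}
Otherwise, $\eta_\alpha$ has a constant value $\eta$ on an unbounded set $Y$.
By \eqref{eq:sub}, $\rho\leq\eta$ on the unbounded set
$\{y_\alpha:\alpha\in Y\}$. Some member $y$ of this set has $\nu$ predecessors
in it, contrary to $|B_\eta(y)|<\nu$.

Next, $K=\varnothing$. Suppose $j\in K$, and let $r$ be the tuple of $j$ zeros.
For $\alpha<\beta$, there is a full $(n+2)$-flag with
\[
 s_1=(\alpha),\qquad s_{j+1}=(\alpha)\concat r,\qquad
 s_{j+2}=(\alpha,\beta)\concat r.
\]
There is another with $s_1=(\beta)$, $s_{j+1}=(\beta)\concat r$, and the same
$s_{j+2}$. Since $j\in K$, these flags show that \eqref{eq:no-bounds} holds with
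$\eta_\alpha=\rho(y_\alpha,F((\alpha)\concat r))$ and
$z=F((\alpha,\beta)\concat r)$. This is a contradiction.

Apply \eqref{eq:no-bounds} again, with $z=F((\alpha,\beta))$. There must be an
$\alpha$ such that one of the sets
\[
 \{\rho(y_\alpha,F((\alpha,\beta))):\beta<\nu^+\},\qquad
 \{\rho(y_\alpha,F((\beta,\alpha))):\beta<\nu^+\}
\]
is unbounded in $\nu$. Suppose the first is. Choose $b:\nu\to\nu^+$ with
$\rho(y_\alpha,F((\alpha,b(\eta))))\geq\eta$ for all $\eta<\nu$. For a nonempty
tuple $t$ from $\nu$ of length at most $n+1$, define
\[
 \hat t=(\alpha)\concat(b\circ t),\qquad G(t)=\rho(y_\alpha,F(\hat t)).
\]
If the second set is unbounded, argue in the same way with
$\hat t=(b\circ t)\concat(\alpha)$.

We have $G((\eta))\geq\eta$. If $(t_1,\ldots,t_{n+1})$ is a full $(n+1)$-flag,
then $((\alpha),\hat t_1,\ldots,\hat t_{n+1})$ is a full $(n+2)$-flag. Its color
gives
\[
 d(G(t_1),\ldots,G(t_{n+1}))=i,\qquad G(t_1)\leq\cdots\leq G(t_{n+1}).
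\]
Every pair $t\unlhd t'$ lies on a full flag, so $G$ is $(n+1)$-cofinal.
\end{proof}

Since $\PH_0(\omega)$ is plainly false, this also reproves the failure of
$\PH_n(\omega_n)$.

\section{Cochains with finite supports}\label{sec:cochains}

\subsection{Preparatory facts}

Let $G=\langle G_s:s\in D\rangle$ be an inverse system of abelian groups over a
directed poset. An \emph{$n$-cochain} $\psi$ assigns an element of $G_{s_0}$ to
each chain $s_0\leq\cdots\leq s_n$. Its coboundary is
\[
 d\psi(s_0,\ldots,s_{n+1})
 =\sum_{j\leq n+1}(-1)^j\psi(s_0,\ldots,\widehat{s_j},\ldots,s_{n+1}),
\]
where the first term is mapped into $G_{s_0}$. We write $H^n(D,G)$ for the
resulting cohomology, which is the derived limit $\lim^nG$. A cocycle is
\emph{trivial} if it is a coboundary. We use Mitchell's cofinality theorem
\cite{Mitchell}; see also \cite[Theorem~14.9]{Mardesic}.

\begin{fact}\label{fact:cofinal}
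Let $m:D\to D'$ be a monotone map of directed posets with cofinal range, and let
$G$ be a system over $D'$. Pullback is an isomorphism
$H^n(D',G)\to H^n(D,G\circ m)$ for every $n$.
\end{fact}

In particular, a constant system has no cohomology in positive degrees. Also,
if $D_0\subseteq D$ is directed and $m[D_0]$ is cofinal, then restriction
$H^n(D,G\circ m)\to H^n(D_0,G\circ m)$ is an isomorphism.

Let $\kappa$ be uncountable regular, and let $I$ be a set with a \emph{level
function} $\xi:I\to\kappa$. We abbreviate $\{x\in I:\xi(x)<a\}$ to $\{\xi<a\}$,
and similarly for other conditions. Let $F^I_a$ be the group of finitely
supported functions $\{\xi<a\}\to A$. With the restriction maps, these groups
form a system $F^I$ over $\kappa$. For $X\subseteq I$, a cochain can be
\emph{restricted to $X$}, giving a cochain for $F^X$.

Write $=^*$ for equality off a finite set. A family of functions
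$\phi_a:\{\xi<a\}\to A$ is \emph{one-coherent} if $\phi_b=^*\phi_a$ on
$\{\xi<a\}$ for $a<b$. It is \emph{trivial} if one function on $I$ agrees with
every $\phi_a$ off a finite set. A family $\phi_{ab}:\{\xi<a\}\to A$, for $a<b$,
is \emph{two-coherent} if $\phi_{bc}-\phi_{ac}+\phi_{ab}=^*0$ on $\{\xi<a\}$.
It is \emph{trivial} if there are $\psi_a:\{\xi<a\}\to A$ with
$\phi_{ab}=^*\psi_b-\psi_a$ on $\{\xi<a\}$. Higher degrees are analogous.

The system of all functions $\{\xi<a\}\to A$ has no cohomology in positive
degrees, since its complex is a product of complexes of constant systems on
tails of $\kappa$. By the long exact sequence, $H^n(\kappa,F^I)$ is therefore
the group of $n$-coherent families modulo trivial ones, for $n\geq1$. When
$I=\kappa$ and $\xi$ is the identity, this group is $\check H^n(\kappa,A)$
\cite[Theorems~2.29--2.30]{BLH}.

\begin{lemma}\label{lem:reindex}
Let $n\geq1$.
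\begin{enumerate}
\item Suppose $|I|\leq\kappa$, $D$ is directed, and $\alpha:D\to\kappa$ is
monotone and cofinal. If $H^n(D,F^I\circ\alpha)\ne0$, then
$\check H^n(\kappa,A^{(\kappa)})\ne0$.
\item Suppose $\kappa=\nu^+$ and each level of $I$ has size at most $\nu$.
If $\check H^n(\kappa,A)=0$, then every $n$-coherent family on $I$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), $F^I$ is a direct summand of the system
$a\mapsto\bigoplus_aA^{(\kappa)}$. In (2), inject the $a$th level of $I$ into the
interval $[\nu\cdot a,\nu\cdot(a+1))$. This makes $F^I$ a direct summand of the
pullback of $a\mapsto\bigoplus_aA$ along $a\mapsto\nu\cdot a$. In both cases,
apply Fact~\ref{fact:cofinal}.
\end{proof}

We use two cup-product identities. Let $e$ be an integer-valued $0$-cochain and
let $\theta$ be an $n$-cochain, both with constant coefficients. Define
\[
 \begin{aligned}
 (e\cup\theta)(s_0,\ldots,s_n)&=e(s_0)\,\theta(s_0,\ldots,s_n),\\
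 (de\cup\theta)(s_0,\ldots,s_{n+1})&=(e(s_1)-e(s_0))\,\theta(s_1,\ldots,s_{n+1}).
 \end{aligned}
\]
Expanding the alternating sums gives
\begin{equation}\label{eq:cup}
 d(e\cup\theta)=de\cup\theta+e\cup d\theta,\qquad
 d(de\cup\theta)=-\,de\cup d\theta.
\end{equation}
These will be applied one coordinate at a time.

\subsection{A single column}

Our cocycles will have a separate set of coordinates for each $\delta$ in a
stationary set. For most $\delta$, a trivializing cochain does not use these
coordinates below $\delta$. This idea goes back to the proofs that
$\check H^n(\omega_n,\Z^{(\omega_n)})\ne0$ \cite{Alephs,Higher}. The next lemma
is the form in which we need it.

\begin{lemma}\label{lem:column}
Let $n\geq1$, let $\nu$ be uncountable regular, and let $W$ have a level
function $\xi:W\to\nu$. Let $\delta$ be a limit ordinal and let
$c:\nu\to\delta$ be nondecreasing. Let $E$ be a directed poset with monotone maps
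$a:E\to\delta+1$ and $\alpha:E\to\nu$. Put
\[
 E^-=\{u:a(u)<\delta\},\qquad E^+=\{u:a(u)=\delta\},
\]
and let $e$ be the indicator of $E^+$. Assume the following.
\begin{enumerate}
\item $E^+\ne\varnothing$, $E^-$ is directed, and $(a,\alpha)$ maps $E^-$ onto a
cofinal subset of $\delta\times\nu$.
\item $\theta$ assigns a function $W\to A$ to each chain $u_0\leq\cdots\leq u_n$
in $E^+$. Its restrictions to $\{\xi<\alpha(u_0)\}$ form a cocycle for
$F^W\circ\alpha$.
\item $\psi$ is an $n$-cochain on $E$ for the system whose group at $u$ consists
of the finitely supported functions $\{x\in W:c(\xi(x))<a(u)\}\to A$.
It vanishes on chains in $E^-$, and $d\psi=de\cup\theta$ in this system.
\end{enumerate}
Then the cocycle in \textup{(2)} is trivial.
\end{lemma}
\begin{proof}
Let $m(u)$ be the least $\eta$ such that $\eta=\alpha(u)$ or $c(\eta)\geq a(u)$.
Since $c$ is nondecreasing,
\[
 \xi(x)<m(u)\quad\Longleftrightarrow\quad
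 \xi(x)<\alpha(u)\ \wedge\ c(\xi(x))<a(u).
\]
The map $m:E\to\nu$ is monotone, equals $\alpha$ on $E^+$, and is cofinal on
$E^-$ by (1).

Let $\Lambda$ be $e\cup\theta-\psi$, restricted to $\{\xi<m(u_0)\}$. A chain that
starts in $E^+$ stays in $E^+$. Hence, (2), (3) and \eqref{eq:cup} show that
$\Lambda$ is a cocycle for $F^W\circ m$. It vanishes on $E^-$, so it is trivial on
$E$ by Fact~\ref{fact:cofinal}. Thus, $\theta-\psi$ is trivial on $E^+$.

The set $E^+$ is directed. On $E^+$, the system in (3) is constant and
$d\psi=0$. So $\psi$ is a coboundary there, and remains one after restriction to
$F^W\circ\alpha$. Therefore, $\theta$ is trivial.
\end{proof}

\section{Stepping up a tower}\label{sec:towers}

We step up families of $\nu^+$ nontrivial cocycles on $\nu$. The requirement is
that any $\nu$ of them can be added after bounded parts have been removed.

\begin{definition}\label{def:tower}
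Let $\nu$ be uncountable regular and let $n\geq1$. An \emph{$n$-tower on $\nu$}
with values in $A$ consists of
\begin{itemize}[leftmargin=*]
\item a $\rho$-function $\rho$ for $\nu$;
\item disjoint sets $I_\gamma$, $\gamma<\nu^+$, each of size at most $\nu$, and a
level function $\xi:I\to\nu$ on their union $I$;
\item a poset $D$ with monotone maps $\alpha:D\to\nu$ and $\beta:D\to\nu^+$;
\item a function $\theta(s_0,\ldots,s_n):I\to A$ for each chain
$s_0\leq\cdots\leq s_n$ in $D$.
\end{itemize}
Write $\gamma(x)$ for the index with $x\in I_{\gamma(x)}$. For $b<\nu^+$, let
\[
 T_b=\{x\in I:\gamma(x)\leq b\ \wedge\ \rho(\gamma(x),b)\leq\xi(x)\},\qquad
 D_b=\{s\in D:\beta(s)=b\}.
\]
We require the following, where $d\theta$ is computed pointwise.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Each $D_b$ has size at most $\nu$. If $s\leq t$, then
$\rho(\beta(s),\beta(t))\leq\alpha(t)$. Every finite subset of
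$\bigcup_{b'\leq b}D_{b'}$ has upper bounds $t\in D_b$ with $\alpha(t)$
arbitrarily large.
\item Let $s\leq s_0\leq\cdots\leq s_{n+1}$. On
$T_{\beta(s)}\cap\{\xi<\alpha(s_0)\}$, the function $\theta(s_0,\ldots,s_n)$ has
finite support and $d\theta(s_0,\ldots,s_{n+1})$ vanishes.
\item Let $\gamma\leq b$, let $\rho(\gamma,b)\leq\eta<\nu$, and let
$W=I_\gamma\cap\{\xi\geq\eta\}$. The cocycle on $D_b$ for $F^W\circ\alpha$ given
by $\theta$ is nontrivial.
\end{enumerate}
\end{definition}

In (T3), we have $W\subseteq T_b$, so $\theta$ gives a cocycle by (T2).
By (T3) and Lemma~\ref{lem:reindex}(1), an $n$-tower on $\nu$ gives
\begin{equation}\label{eq:tower-gives}
 \check H^n(\nu,A^{(\nu)})\ne0.
\end{equation}

\begin{theorem}\label{thm:step}
If there is an $n$-tower on $\nu$, then there is an $(n+1)$-tower on $\nu^+$ with
values in the same group.
\end{theorem}
\begin{proof}
Fix an $n$-tower on $\nu$, with the notation above. Let $\kappa=\nu^+$ and
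$S=\{\delta<\kappa:\cf(\delta)=\nu\}$. Let $\rho'$ be a $\rho$-function for
$\kappa$, with sets $B'_a(b)$ and canonical functions $f_\varepsilon$. Fix an
injection $\pi:\kappa\times\kappa\to\kappa$ with $\pi(\delta,\zeta)\geq\delta$.

\smallskip\noindent\emph{The coordinates.}
For $\varepsilon<\kappa^+$, $\delta\in S$ and $\eta<\nu$, let
\[
 \gamma_{\varepsilon\delta}=\pi(\delta,f_\varepsilon(\delta)),\qquad
 c_{\varepsilon\delta}(\eta)
   =\sup\bigl(B_\eta(\gamma_{\varepsilon\delta})\cap\delta\bigr).
\]
The map $c_{\varepsilon\delta}$ is nondecreasing. Its values are below $\delta$,
because $\cf(\delta)=\nu$. Define
\[
 I'_\varepsilon=\{(\varepsilon,\delta,x):\delta\in S,\
                  x\in I_{\gamma_{\varepsilon\delta}}\},\qquad
 \xi'(\varepsilon,\delta,x)=c_{\varepsilon\delta}(\xi(x)).
\]
Then $|I'_\varepsilon|\leq\kappa$, and
\begin{equation}\label{eq:level}
 \zeta<\delta,\ \ \rho(\zeta,\gamma(x))\leq\xi(x)
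 \quad\Longrightarrow\quad \xi'(\varepsilon,\delta,x)\geq\zeta.
\end{equation}
These data determine sets $T'_b$ for $b<\kappa^+$.

The map $(\varepsilon,\delta,x)\mapsto x$ is injective on each $T'_b$.
Indeed, $\gamma(x)$ determines $\delta$ and $f_\varepsilon(\delta)$. Suppose
$(\varepsilon,\delta,x)$ and $(\bar\varepsilon,\delta,x)$ are in $T'_b$. Their
levels are below $\delta$, so $\varepsilon,\bar\varepsilon\in B'_\delta(b)$.
By \eqref{eq:sub}, $\rho'(\varepsilon,\bar\varepsilon)\leq\delta$. Now
\eqref{eq:canonical} gives $\varepsilon=\bar\varepsilon$.

\smallskip\noindent\emph{The poset.}
For $b<\kappa^+$ and $a<\kappa$, let
\[
 R(b,a)=\sup\bigl(\{a\}\cup\{\gamma_{\varepsilon\delta}:
        \varepsilon\in B'_a(b),\ \delta\in S,\ \delta\leq a\}\bigr)<\kappa.
\]
Let $D'$ consist of the triples $(b,a,s)\in\kappa^+\times\kappa\times D$ such that
\[
 R(b,a)\leq\beta(s)\qquad\text{and}\qquad\rho(a,\beta(s))\leq\alpha(s).
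\]
Put $(b_0,a_0,s_0)\leq(b_1,a_1,s_1)$ if this holds in each coordinate and
$\rho'(b_0,b_1)\leq a_1$. This relation is transitive by \eqref{eq:sub}.
Let $\beta'(b,a,s)=b$ and $\alpha'(b,a,s)=a$.

We check (T1). Each $D'_b$ has size at most $\kappa$, since $|D|\leq\kappa$.
Suppose finitely many $(b_j,a_j,s_j)$ have $b_j\leq b$. Take any $a$ above all
$a_j$ and $\rho'(b_j,b)$. Take $\zeta<\kappa$ above $R(b,a)$ and all
$\beta(s_j)$. Choose $s\in D_\zeta$ above all $s_j$ with
$\alpha(s)\geq\rho(a,\zeta)$. Then $(b,a,s)$ is an upper bound in $D'_b$.

\smallskip\noindent\emph{The cochain.}
For a chain $u_j=(b_j,a_j,s_j)$ in $D'$, write $\beta_j=\beta(s_j)$. Define
\begin{equation}\label{eq:new-cochain}
 \theta'(u_0,\ldots,u_{n+1})(\varepsilon,\delta,x)
 =\bigl(\one_{T_{\beta_1}}(x)-\one_{T_{\beta_0}}(x)\bigr)\,
   \theta(s_1,\ldots,s_{n+1})(x).
\end{equation}

To check (T2), let $u\leq u_0\leq\cdots\leq u_{n+2}$. Let
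$y=(\varepsilon,\delta,x)\in T'_{\beta'(u)}$ with $\xi'(y)<a_0$. We claim that
\begin{equation}\label{eq:support}
 x\in T_{\beta_0}\sd T_{\beta_1}\quad\Longrightarrow\quad\xi(x)<\alpha(s_1).
\end{equation}
Both $\rho'(\varepsilon,\beta'(u))$ and $\rho'(\beta'(u),b_0)$ are at most $a_0$,
so $\varepsilon\in B'_{a_0}(b_0)$. Suppose that \eqref{eq:support} fails. Then
$\rho(a_0,\beta_0)$ and $\rho(\beta_0,\beta_1)$ are at most $\xi(x)$.
If $\gamma(x)\leq\beta_0$, then \eqref{eq:sub} shows that $x$ is in both or
neither of $T_{\beta_0},T_{\beta_1}$. Hence,
$\gamma(x)>\beta_0\geq R(b_0,a_0)$. This gives $\delta>a_0$ and
$x\in T_{\beta_1}$. Thus,
\[
 a_0<\delta\leq\gamma(x)\leq\beta_1,\qquad
 \rho(a_0,\beta_1)\leq\xi(x),\qquad\rho(\gamma(x),\beta_1)\leq\xi(x).
\]
By \eqref{eq:sub} and \eqref{eq:level}, $\xi'(y)\geq a_0$. This contradiction
proves \eqref{eq:support}.

So the first factor of \eqref{eq:new-cochain} vanishes at $y$ unless
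$x\in(T_{\beta_0}\cup T_{\beta_1})\cap\{\xi<\alpha(s_1)\}$. By (T2) for the given
tower, $\theta(s_1,\ldots,s_{n+1})$ has finite support on this set, and
$d\theta(s_1,\ldots,s_{n+2})$ vanishes on it. Injectivity of $y\mapsto x$ gives
finite support for $\theta'$. The second identity in \eqref{eq:cup} gives
$d\theta'(u_0,\ldots,u_{n+2})(y)=0$.

\smallskip\noindent\emph{Nontriviality.}
Let $\varepsilon\leq b$, let $\rho'(\varepsilon,b)\leq r<\kappa$, and let
$W'=I'_\varepsilon\cap\{\xi'\geq r\}$. Suppose that $\theta'=d\psi$ on $D'_b$ for
the system $F^{W'}\circ\alpha'$.

For each $\zeta<\kappa$, at most $\nu$ members $(b,a,s)$ of $D'_b$ have
$\beta(s)\leq\zeta$. Hence, we can choose $\delta\in S$ above $r$ with the
following closure properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R(b,a)<\delta$ for every $a<\delta$.
\item If every member of a chain in $D'_b$ has $\beta(s)<\delta$, then the value
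of $\psi$ on this chain vanishes at all coordinates $(\varepsilon,\delta,x)$.
\end{enumerate}
Let $\gamma=\gamma_{\varepsilon\delta}$. Choose $b^*<\kappa$ above $\gamma$ and
$R(b,\delta)$. Let $\eta=\max\{\rho(r,\gamma),\rho(\gamma,b^*)\}$ and
$W=I_\gamma\cap\{\xi\geq\eta\}$. By \eqref{eq:level}, the map
$x\mapsto(\varepsilon,\delta,x)$ identifies $W$ with a subset of $W'$. Define
\[
 E^-=\{(b,a,s)\in D'_b:\beta(s)<\delta\},\qquad
 E^+=\{(b,\delta,s)\in D'_b:\beta(s)=b^*\}.
\]

We apply Lemma~\ref{lem:column} to $E=E^-\cup E^+$, with
$c=c_{\varepsilon\delta}$ and the maps sending $(b,a,s)$ to $a$ and to
$\alpha(s)$. Members of $E^-$ have $a\leq\beta(s)<\delta$. By (T1), every finite
subset of $E$ has an upper bound in $E^+$. By (i), the construction of upper
bounds in $D'$ can be carried out inside $E^-$, with $a<\delta$ and
$\alpha(s)<\nu$ as large as desired. This gives hypothesis (1). Hypothesis (2)
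follows from (T2), since $W\subseteq T_{b^*}$. On $W$, the function
$\one_{T_{\beta(s)}}$ is $0$ for members of $E^-$, because $\gamma\geq\delta$.
It is $1$ for members of $E^+$. Thus, \eqref{eq:new-cochain} and (ii) give
hypothesis (3).

It follows that $\theta$, restricted to $W$, is trivial on $E^+$. The poset $E^+$
is isomorphic to $\{s\in D_{b^*}:\alpha(s)\geq\rho(\delta,b^*)\}$, which is
cofinal in $D_{b^*}$. By Fact~\ref{fact:cofinal}, this contradicts (T3) for the
given tower.
\end{proof}

\section{Towers from square sequences}\label{sec:squares}

\subsection{Splitting an ideal}

The next lemma adapts Shelah's argument with strongly almost disjoint families
\cite[Chapter~XIII, Lemma~4.9]{Shelah}. The ideal need not be countably complete.
This matters for the ideal that we obtain from $\square(\nu)$.

\begin{lemma}\label{lem:split}
Let $\mu$ be uncountable regular and let $\nu=\mu^+$. Let $P$ be a set with maps
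$\xi,h:P\to\nu$, and let $J$ be an ideal on $P$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\{\xi<\eta\}\in J$ for every $\eta<\nu$;
\item $J$ is closed under increasing unions of length $\mu$;
\item $\{p:g(\xi(p))<h(p)\}\notin J$ for every $g:\nu\to\nu$.
\end{enumerate}
Then there are a $\rho$-function $\rho$ for $\nu$ and sets $X_\gamma\notin J$,
$\gamma<\nu^+$, such that
\begin{equation}\label{eq:disjoint}
 X_\gamma\cap X_{\gamma'}\subseteq\{\xi<\rho(\gamma,\gamma')\}
 \qquad(\gamma<\gamma').
\end{equation}
\end{lemma}
\begin{proof}
Let $\sigma$ be a $\rho$-function for $\nu$, with canonical functions $f_\gamma$.
Write $f_\gamma(p)$ for $f_\gamma(\xi(p))$. Express each ordinal $h(p)$ as an
increasing union of sets $Z_i(p)$, $i<\mu$, of size less than $\mu$. By (b) and
(c), each $\gamma<\nu^+$ has an $i$ with $\{p:f_\gamma(p)\in Z_i(p)\}\notin J$.
One $i$ works for all $\gamma$ in an unbounded set $\Gamma$. Put $Z=Z_i$.

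For $\varepsilon<\nu^+$, let $w_\varepsilon(p)$ be the least member of
$Z(p)\cup\{\nu\}$ that is at least $f_\varepsilon(p)$. Define
\[
 P(\varepsilon,a,b)=\{p:f_a(p)\leq w_\varepsilon(p)<f_b(p)\}.
\]
We claim that there is an $\varepsilon$ such that, for every $a$, some $b>a$ has
$P(\varepsilon,a,b)\notin J$.

Suppose otherwise. For each $\varepsilon$, choose $a(\varepsilon)$ with
$P(\varepsilon,a(\varepsilon),b)\in J$ for all $b>a(\varepsilon)$. By (a) and
\eqref{eq:canonical}, we may take $a(\varepsilon)>\varepsilon$. Choose an
increasing sequence $\langle\varepsilon_j:j<\mu\rangle$ with
$\varepsilon_{j+1}=a(\varepsilon_j)$, and choose $\gamma\in\Gamma$ above it.
Let $\eta<\nu$ bound $\sigma$ on
$\{\varepsilon_j:j<\mu\}\cup\{\gamma,\gamma+1\}$. Then
\[
 Y=\{p:\xi(p)\geq\eta\ \wedge\ f_\gamma(p)\in Z(p)\}\notin J.
\]
For $p\in Y$, the intervals $[f_{\varepsilon_k}(p),f_{\varepsilon_{k+1}}(p))$,
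$k<\mu$, are pairwise disjoint and lie below $f_\gamma(p)$. Let $Y_j$ consist of
those $p\in Y$ for which $Z(p)$ misses the $k$th interval for every $k\geq j$.
The sets $Y_j$ increase to $Y$, since $|Z(p)|<\mu$ and $\mu$ is regular. But
\[
 Y_j\subseteq P(\varepsilon_j,\varepsilon_{j+1},\gamma+1)\in J.
\]
This contradicts (b).

Fix $\varepsilon$ as in the claim. Choose $a_\gamma<b_\gamma$ with
$P(\varepsilon,a_\gamma,b_\gamma)\notin J$ and $b_\gamma<a_{\gamma'}$ for
$\gamma<\gamma'<\nu^+$. Define
\[
 X_\gamma=P(\varepsilon,a_\gamma,b_\gamma)\cap\{\xi\geq\sigma(a_\gamma,b_\gamma)\},
 \qquad\rho(\gamma,\gamma')=\sigma(b_\gamma,b_{\gamma'}).
\]
Then $\rho$ is a $\rho$-function, and $X_\gamma\notin J$ by (a). Suppose
$\gamma<\gamma'$, $p\in X_\gamma\cap X_{\gamma'}$ and
$\xi(p)\geq\rho(\gamma,\gamma')$. By \eqref{eq:sub},
$\sigma(b_\gamma,a_{\gamma'})\leq\xi(p)$. Hence,
$w_\varepsilon(p)<f_{b_\gamma}(p)<f_{a_{\gamma'}}(p)\leq w_\varepsilon(p)$,
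which is impossible.
\end{proof}

Given the conclusion of Lemma~\ref{lem:split}, put
\begin{equation}\label{eq:pieces}
 I_\gamma=\{\gamma\}\times X_\gamma,\qquad\xi(\gamma,p)=\xi(p),
\end{equation}
and define $T_b$ as in Definition~\ref{def:tower}. By \eqref{eq:sub} and
\eqref{eq:disjoint}, the map $(\gamma,p)\mapsto p$ is injective on each $T_b$.

\begin{lemma}\label{lem:base}
Assume the hypotheses of Lemma~\ref{lem:split}, with $|P|\leq\nu$. Let $Q$ be a
directed poset of size at most $\nu$, and let $\alpha:Q\to\nu$ be monotone and
cofinal. Let $n\geq1$, and let $\theta_0$ be an $n$-cocycle for $F^P\circ\alpha$
whose restriction to every $X\notin J$ is nontrivial. Then there is an $n$-tower
on $\nu$.
\end{lemma}
\begin{proof}
Use \eqref{eq:pieces}. Let $D=\nu^+\times Q$, with $(b,q)\leq(b',q')$ if
$b\leq b'$, $q\leq q'$ and $\rho(b,b')\leq\alpha(q')$. Put $\beta(b,q)=b$ and
$\alpha(b,q)=\alpha(q)$. Then (T1) holds. Extending the values of $\theta_0$ by
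zero, define
\[
 \theta((b_0,q_0),\ldots,(b_n,q_n))(\gamma,p)=\theta_0(q_0,\ldots,q_n)(p).
\]
Injectivity of $(\gamma,p)\mapsto p$ on $T_b$ gives (T2). Finally, $D_b\cong Q$
and $X_\gamma\cap\{\xi\geq\eta\}\notin J$, which gives (T3).
\end{proof}

\subsection{Recursion along a coherent sequence}

Let $\nu$ be uncountable regular. A \emph{coherent sequence} on $\nu$ assigns a
club $C_\zeta\subseteq\zeta$ to each nonzero limit $\zeta<\nu$, so that
$C_\epsilon=C_\zeta\cap\epsilon$ for every $\epsilon$ in the set $\acc(C_\zeta)$
of nonzero limit points of $C_\zeta$ below $\zeta$. A \emph{thread} is a club
$C\subseteq\nu$ with $C\cap\epsilon=C_\epsilon$ for all $\epsilon\in\acc(C)$.
The principle $\square(\nu)$ asserts that some coherent sequence has no thread.
The principle $\square_\mu$ asserts that some coherent sequence on $\mu^+$ has all
order types at most $\mu$. It implies $\square(\mu^+)$.

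Fix a coherent sequence, and assume without loss that $0\in C_\zeta$ for all
$\zeta$. A \emph{gap} of $C_\zeta$ is a pair $(a,b)$ of consecutive members of
$C_\zeta$. For $\alpha<\zeta$, let $\zeta[\alpha]$ be the largest member of
$\acc(C_\zeta)\cup\{0\}$ that is at most $\alpha$. Only finitely many gaps $(a,b)$
satisfy $\zeta[\alpha]\leq a<\alpha$. The following recursion is a form of
Todorcevic's walks~\cite{Walks}.

\begin{lemma}\label{lem:walk}
Let $P$ have a level function $\xi:P\to\nu$, and let $\mathcal I$ be an ideal on
$P$. Write $X\equiv Y$ for $X\sd Y\in\mathcal I$. Let $K_0=\varnothing$. For
nonzero limit $\zeta$, let $K_\zeta\subseteq\{\xi<\zeta\}$ satisfy
$K_\zeta\cap\{\xi<\alpha\}\equiv K_{\zeta[\alpha]}$ for all $\alpha<\zeta$.
Define $L_0=\varnothing$, $L_{\zeta+1}=L_\zeta$, and, for limit $\zeta$,
\[
 L_\zeta=K_\zeta\cup\bigcup\{L_b\cap\{\xi\geq a\}:(a,b)\text{ is a gap of }C_\zeta\}.
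\]
Then $L_\zeta\subseteq\{\xi<\zeta\}$, and $L_\zeta\cap\{\xi<\alpha\}\equiv L_\alpha$
for all $\alpha\leq\zeta$.
\end{lemma}
\begin{proof}
Argue by induction on $\zeta$. Only the case of a limit $\zeta$ and $\alpha<\zeta$
needs attention. Let $\epsilon=\zeta[\alpha]$. The gaps of $C_\zeta$ with left end
below $\epsilon$ are exactly the gaps of $C_\epsilon$. Hence,
\[
 L_\zeta\cap\{\xi<\alpha\}\equiv L_\epsilon\cup
 \bigcup_{(a,b)}\bigl(L_b\cap\{a\leq\xi<\min\{b,\alpha\}\}\bigr),
\]
where the union is over the finitely many gaps with $\epsilon\leq a<\alpha$.
The corresponding intervals, together with $[0,\epsilon)$, partition $\alpha$.
On each of them, the displayed set is equivalent to $L_\alpha$ by the induction
hypothesis for $b$ or for $\alpha$.
\end{proof}

\subsection{A tower from \texorpdfstring{$\square(\nu)$}{square(nu)}}
\label{sec:round}

Fix a $\square(\nu)$-sequence and a nonzero $v\in A$. Let
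$P=\{(a,b):a<b<\nu\}$, with $\xi(a,b)=a$ and $h(a,b)=b$. Apply
Lemma~\ref{lem:walk} to the ideal of finite sets, with $K_\zeta$ the set of gaps
of $C_\zeta$. We obtain sets $L_\zeta$ such that
\begin{equation}\label{eq:L}
 L_\zeta\subseteq\{h<\zeta\},\qquad
 L_\zeta\cap\{\xi<\alpha\}=^*L_\alpha\quad(\alpha\leq\zeta).
\end{equation}
Since $L_{\eta+1}=L_\eta$, each $L_\zeta\cap\{\xi=\eta\}$ is finite.
Let $J$ be the ideal of all $X\subseteq P$ for which there is $g:\nu\to\nu$ such
that
\begin{equation}\label{eq:J}
 \{p\in X\cap L_\zeta:g(\xi(p))<h(p)\}\text{ is finite for every }\zeta<\nu.
\end{equation}

\begin{lemma}\label{lem:round}
\begin{enumerate}
\item $P\notin J$.
\item Suppose $X\subseteq P$ and $H:X\to A$ satisfies $H=^*v\one_{L_\zeta}$ on
$X\cap\{\xi<\zeta\}$ for every $\zeta$. Then $X\in J$.
\item If $\nu=\mu^+$ and $\mu$ is uncountable regular, then $J$ satisfies the
hypotheses of Lemma~\ref{lem:split}.
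\end{enumerate}
\end{lemma}
\begin{proof}
For (1), suppose $g$ witnesses $P\in J$. Let $E$ be the club of nonzero limit
ordinals closed under $g$. For $\zeta\in E$, choose $r_\zeta<\zeta$ above the right
ends of the finitely many gaps $(a,b)$ of $C_\zeta$ with $g(a)<b$. Every
$\epsilon\in E\cap(r_\zeta,\zeta)$ is in $\acc(C_\zeta)$. Otherwise, some gap has
$a<\epsilon\leq b$, so $g(a)<b$ and $b>r_\zeta$. By pressing down, $r_\zeta$ is
constant on a stationary $Y\subseteq E$. For $\zeta<\zeta'$ in $Y$, we get
$C_\zeta=C_{\zeta'}\cap\zeta$. So $\bigcup_{\zeta\in Y}C_\zeta$ is a thread, a
contradiction.

In (2), $H$ has finite support on each level $\{\xi=\eta\}$. Let $g(\eta)$ bound
$h$ on this support. At every member of the set in \eqref{eq:J}, $H$ is $0$ and
$v\one_{L_\zeta}$ is $v$. Hence, that set is finite.

For (3), \eqref{eq:L} shows that the constant function $\eta$ witnesses
$\{\xi<\eta\}\in J$. For an increasing union of $\mu$ members of $J$, take the
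supremum of their witnesses. This works because every countable subset of the
union lies in one member. Finally, $\{p:h(p)\leq g(\xi(p))\}\in J$ for every $g$,
so (1) gives hypothesis (c).
\end{proof}

\begin{proposition}\label{prop:round}
Let $\mu$ be uncountable regular and let $\nu=\mu^+$. If $\square(\nu)$ holds, then
there is a $1$-tower on $\nu$ with values in $A$.
\end{proposition}
\begin{proof}
For $a\leq a'<\nu$, let $\theta_0(a,a')=v(\one_{L_{a'}}-\one_{L_a})$ on
$\{\xi<a\}$. By \eqref{eq:L}, this is a cocycle for $F^P$. Suppose its restriction
to $X$ is $d\psi$. Then the functions $v\one_{L_a}-\psi(a)$ on $X\cap\{\xi<a\}$
extend one another. Their union shows that $X\in J$, by
Lemma~\ref{lem:round}(2). Apply Lemma~\ref{lem:base} with $Q=\nu$.
\end{proof}

\subsection{A tower from \texorpdfstring{$\square_\mu$}{square mu}}

\begin{proposition}\label{prop:jensen}
Let $\mu\geq\omega_2$ be regular and let $\nu=\mu^+$. If $\square_\mu$ holds, then
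there is a $2$-tower on $\nu$ with values in $A^{(\omega)}$.
\end{proposition}
\begin{proof}
We first fix a cocycle on $\omega_1$. Take injections $i_m:m\to\omega$, for
$m<\omega_1$, with $i_{m'}=^*i_m$ on $m$ whenever $m<m'$. These come from the
classical construction of an Aronszajn tree. Let $v\in A$ be nonzero, and let $v_k$
be its copy in the $k$th summand of $A^{(\omega)}$. For $m\leq m'$, define
\[
 \tau(m,m')(\eta)=v_{i_{m'}(\eta)}-v_{i_m(\eta)}\qquad(\eta<m),
\]
and let $\tau(m,m')(\eta)=0$ for $\eta\geq m$. This gives a finitely supported
$1$-cocycle on $\omega_1$. It is nontrivial on every uncountable
$W\subseteq\omega_1$. Otherwise, some $H:W\to A^{(\omega)}$ agrees with
$\eta\mapsto v_{i_m(\eta)}$ off a finite subset of $W\cap m$, for every $m$.
Such an $H$ is finite-to-one and has countable range, which is impossible.

Fix a $\square_\mu$-sequence. Choose a stationary set $S$ of ordinals of cofinality
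$\omega_1$ on which $\otp C_\delta$ is constant. Each set
$\acc(C_\zeta)\cup\{\zeta\}$ contains at most one member of $S$. For $\delta\in S$,
fix an increasing cofinal map $c_\delta:\omega_1\to\delta$. Let
\[
 P=S\times\omega_1,\qquad\xi(\delta,\eta)=c_\delta(\eta),\qquad h(\delta,\eta)=\delta.
\]
Put $X\in J$ if the set of $\delta$ for which
$X_{(\delta)}=\{\eta:(\delta,\eta)\in X\}$ is uncountable is nonstationary.
Hypothesis (a) of Lemma~\ref{lem:split} is clear. For (b), each section of an
increasing $\mu$-sequence of sets is eventually constant, since $\mu>\omega_1$ is
regular, and the nonstationary ideal is $\nu$-complete. The set in (c) contains
$\{\delta\}\times\omega_1$ whenever $\delta\in S$ is closed under $g$.

Let $\mathcal I$ be the ideal generated by the sets $\{\delta\}\times m$, for
$\delta\in S$ and $m<\omega_1$. Let $K_\zeta=\{\delta\}\times\omega_1$ if
$\delta\in S\cap(\acc(C_\zeta)\cup\{\zeta\})$, and let $K_\zeta=\varnothing$ if there
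is no such $\delta$. Fix $\alpha<\zeta$. If $\delta\leq\alpha$, then
$K_\zeta\cap\{\xi<\alpha\}=K_{\zeta[\alpha]}$. Otherwise,
$K_{\zeta[\alpha]}=\varnothing$ and $K_\zeta\cap\{\xi<\alpha\}\in\mathcal I$.
So Lemma~\ref{lem:walk} applies. The resulting sets satisfy
\begin{equation}\label{eq:new-at-delta}
 \{\delta\}\times\omega_1\subseteq L_\delta,\qquad
 (\{\delta\}\times\omega_1)\cap L_a=\varnothing\quad(a<\delta,\ \delta\in S).
\end{equation}

Let $Q=\nu\times\omega_1$. Put $(a,m)\leq(a',m')$ if $a\leq a'$, $m\leq m'$, and
\[
 (L_{a'}\cap\{\xi<a\})\sd L_a\subseteq S\times m'.
\]
This relation is transitive, and $Q$ is directed by Lemma~\ref{lem:walk}.
Let $\alpha(a,m)=a$. For a chain $q_j=(a_j,m_j)$ and $\xi(\delta,\eta)<a_0$, define
\[
 \theta_0(q_0,q_1,q_2)(\delta,\eta)
 =\bigl(\one_{L_{a_1}}-\one_{L_{a_0}}\bigr)(\delta,\eta)\;\tau(m_1,m_2)(\eta).
\]
The first factor is supported on a product of a finite set with $m_1$. Hence,
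$\theta_0$ has finite supports, and it is a cocycle by \eqref{eq:cup}.

Suppose $X\notin J$ and the restriction of $\theta_0$ to $X$ is $d\psi$. For club
many $\delta$, the values of $\psi$ on chains in $\delta\times\omega_1$ are
supported on $(S\cap\delta)\times\omega_1$. Choose such a $\delta\in S$ with
$W=X_{(\delta)}$ uncountable. Apply Lemma~\ref{lem:column}, with $\omega_1$ in place
of $\nu$, to the suborder $E=(\delta+1)\times\omega_1$ of $Q$ and its two coordinate
maps. Take $c=c_\delta$, give $\eta\in W$ the level $\eta$, and use the coordinates
$\{\delta\}\times W$ of $\psi$. Hypothesis (3) follows from
\eqref{eq:new-at-delta}. The lemma shows that $\tau$ is trivial on $W$, a
contradiction. Now apply Lemma~\ref{lem:base}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
Start with Proposition~\ref{prop:round} or Proposition~\ref{prop:jensen}. Apply
Theorem~\ref{thm:step} $k$ times, and then use \eqref{eq:tower-gives}. In the second
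case, $(A^{(\omega)})^{(\kappa)}\cong A^{(\kappa)}$.
\end{proof}

\subsection{A fixed coefficient group}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $\kappa=\nu^+$, and assume $\check H^1(\kappa,A)=\check H^2(\kappa,A)=0$.

The failure of $\square(\kappa)$ is a standard consequence of the first equality.
To see it here, apply Section~\ref{sec:round} to a $\square(\kappa)$-sequence, but
use $h$ as the level function. The functions $v\one_{L_\zeta}$ on $\{h<\zeta\}$ are
one-coherent by \eqref{eq:L}. Lemma~\ref{lem:reindex}(2) gives a trivializer $H$.
Its support meets each $\{\xi=\eta,\ h<\zeta\}$ in a finite set, so it meets each
$\{\xi=\eta\}$ in a finite set. As in Lemma~\ref{lem:round}(2), this gives $P\in J$,
a contradiction.

Now suppose $\square(\nu)$ holds. Let $P$, $L_a$ and $J$ be as in
Section~\ref{sec:round}. Obtain $\rho$ and the sets $X_\gamma$ from
Lemma~\ref{lem:split}, and define $I_\gamma$, $I$ and $T_b$ by \eqref{eq:pieces}.
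We use $\gamma:I\to\kappa$ as the level function for coherent families on $\kappa$.
Lemma~\ref{lem:reindex}(2) applies to it and to its restrictions to subsets of $I$.

Put $\ell_a(\gamma,p)=v\one_{L_a}(p)$. Since $(\gamma,p)\mapsto p$ is injective on
$T_b$, \eqref{eq:L} gives
\begin{equation}\label{eq:ell}
 \ell_{a'}=^*\ell_a\quad\text{on }T_b\cap\{\xi<a\}
 \qquad(a\leq a'<\nu,\ b<\kappa).
\end{equation}
For $b<b'<\kappa$, define
\[
 \phi_{bb'}=(\one_{T_{b'}}-\one_{T_b})\,\ell_{\rho(b,b')}
 \quad\text{on }\{\gamma<b\}.
\]
By \eqref{eq:sub}, the first factor is supported on $\{\xi<\rho(b,b')\}$. Hence,
\eqref{eq:ell} gives
\begin{equation}\label{eq:phi}
 \phi_{bb'}=^*(\one_{T_{b'}}-\one_{T_b})\,\ell_{a'}
 \qquad(\rho(b,b')\leq a'<\nu).
\end{equation}
Using one large $a'$ for all three pairs in a triple shows that $\phi$ is
two-coherent. Choose a trivializer $\langle\psi_b:b<\kappa\rangle$.

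For $a<\nu$, let
\[
 \chi^a_b=\psi_b-\one_{T_b}\ell_a\quad\text{on }\{\gamma<b,\ \xi<a\}.
\]
By \eqref{eq:ell} and \eqref{eq:phi}, the family $\langle\chi^a_b:b<\kappa\rangle$
is one-coherent. Let $k^a:\{\xi<a\}\to A$ trivialize it. For $a<a'$,
\eqref{eq:ell} shows that $k^a=^*k^{a'}$ on $\{\gamma<b,\ \xi<a\}$ for every $b$.
Since $\kappa$ has uncountable cofinality, $k^a=^*k^{a'}$ on $\{\xi<a\}$.

There are only $\nu$ pairs $a<a'$. So there is $\gamma^*<\kappa$ such that the
functions $k^a$ agree exactly on $I_{\gamma^*}$. Let $k$ be their union there. Put
$b=\gamma^*+1$ and $X=X_{\gamma^*}\cap\{\xi\geq\rho(\gamma^*,b)\}$. Then
$X\notin J$ and $\{\gamma^*\}\times X\subseteq T_b$. The function
\[
 H(p)=\psi_b(\gamma^*,p)-k(\gamma^*,p)\qquad(p\in X)
\]
satisfies $H=^*v\one_{L_a}$ on $X\cap\{\xi<a\}$ for every $a$. This contradicts
Lemma~\ref{lem:round}(2).
\end{proof}

\section{Consistency strength}\label{sec:strength}

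\subsection{Inner models}

We quote the following results.

\begin{fact}\label{fact:inner}
Let $\nu\geq\omega_2$ be regular. Suppose $\square(\nu)$ and $\square_\nu$ both fail.
\begin{enumerate}
\item \textup{(Schimmerling~\cite{Schimmerling})} There is an inner model with a
proper class of strong cardinals. If $\nu\geq2^{\aleph_0}$, then for every
$m<\omega$ there is an inner model with $m$ Woodin cardinals, and Projective
Determinacy holds.
\item \textup{(Schimmerling, Steel; see \cite[Section~1]{CLSSSZ})} If $\nu=\omega_2$
and $2^{\aleph_1}=\aleph_2$, then $\mathsf{AD}$ holds in $L(\mathbb R)$.
\item \textup{(Jensen--Schimmerling--Schindler--Steel~\cite{JSSS})} If
$\nu\geq\omega_3$ and $\eta^{\aleph_0}<\nu$ for all $\eta<\nu$, then there is an
inner model with a proper class of strong cardinals and a proper class of Woodin
cardinals.
\end{enumerate}
\end{fact}

We also use that $\PH_1(\kappa)$ implies $\neg\square(\kappa)$ for regular
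$\kappa>\omega_1$ \cite[Proposition~8.19]{BBMT}.

\begin{corollary}\label{cor:all-squares}
Let $n\geq1$. If $\PH_n(\omega_{n+1})$ holds, then $\square(\omega_k)$ fails whenever
$2\leq k\leq n+1$. The same is true if
$\check H^j(\omega_{n+1},A^{(\omega_{n+1})})=0$ for all $1\leq j\leq n$.
If $n\geq3$ and $2^{\aleph_0}\leq\aleph_2$, then either hypothesis gives an inner
model with a proper class of strong cardinals and a proper class of Woodin cardinals.
\end{corollary}
\begin{proof}
Under the first hypothesis, Theorem~\ref{thm:descent} gives $\PH_{k-1}(\omega_k)$,
and hence $\PH_1(\omega_k)$. Under the second, apply
Theorem~\ref{thm:cohomology}(1) with $\nu=\omega_k$. The relevant degree is
$n+2-k$. For the last statement, apply Fact~\ref{fact:inner}(3) with $\nu=\omega_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (1), Corollary~\ref{cor:all-squares} shows that $\square(\omega_2)$ and
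$\square(\omega_3)$ fail. In case (3), Theorem~\ref{thm:fixed} with $\mu=\omega_1$
gives the same conclusion. In both cases, $\square_{\omega_2}$ fails because it
implies $\square(\omega_3)$.

In case (2), Theorem~\ref{thm:cohomology}(1), with $\mu=\omega_1$ and $k=n-1$,
refutes $\square(\omega_2)$. Theorem~\ref{thm:cohomology}(2), with $\mu=\omega_2$
and $k=n-2$, refutes $\square_{\omega_2}$. The remaining conclusions follow from
Fact~\ref{fact:inner}.
\end{proof}

The partition hypothesis is equally strong at the successor of any regular cardinal.

\begin{corollary}\label{cor:any-successor}
Let $\nu$ be infinite regular and suppose $\PH_2(\nu^+)$ holds. Then there is an
inner model with a proper class of strong cardinals. If $\nu\geq2^{\aleph_0}$, then
Projective Determinacy holds.
\end{corollary}
\begin{proof}
We have $\PH_1(\nu^+)$, and Theorem~\ref{thm:descent} gives $\PH_1(\nu)$. Since
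$\PH_1$ fails at $\omega$ and at $\omega_1$, we get $\nu\geq\omega_2$. Thus,
$\square(\nu)$ and $\square(\nu^+)$ fail. Apply Fact~\ref{fact:inner}(1).
\end{proof}

\subsection{L\'evy collapses}

The hypothesis $\square(\omega_2)$ of the next corollary holds unless $\omega_2$ is
weakly compact in $L$ \cite{Pairs}. It can be added by a small forcing, so it is
compatible with the usual large cardinals.

\begin{corollary}\label{cor:levy}
Assume $\square(\omega_2)$. Let $n\geq2$ and let $\kappa$ be inaccessible.
\begin{enumerate}
\item $\Coll(\omega_n,{<}\kappa)$ forces $\neg\PH_n(\omega_{n+1})$ and
$\check H^n(\omega_{n+1},\Z^{(\omega_{n+1})})\ne0$.
\item If $\kappa$ is weakly compact, then $\Coll(\omega_2,{<}\kappa)$ forces
$\PH_1(\omega_3)$, together with $\check H^1(\omega_3,A)=0$ and
$\check H^2(\omega_3,A)\ne0$ for every nontrivial $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
These forcings are ${<}\omega_2$-closed. Given a name for a thread through a
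$\square(\omega_2)$-sequence, a decreasing $\omega_2$-sequence of conditions would
decide all its initial segments and produce a thread in the ground model. Hence,
$\square(\omega_2)$ holds in the extension. Theorem~\ref{thm:main} now gives (1).
In (2), $\PH_1(\omega_3)$ and $\check H^1(\omega_3,A)=0$ hold by
\cite[Theorem~1.1, Corollary~6.2 and Theorem~6.6]{Li}. Theorem~\ref{thm:fixed}
gives $\check H^2(\omega_3,A)\ne0$.
\end{proof}

\section{Questions}\label{sec:questions}

The conjunction of $\neg\square(\omega_2)$, $\neg\square(\omega_3)$ and
$2^{\aleph_1}=\aleph_2$ is consistent relative to less than a Woodin limit of Woodin
cardinals~\cite{CLSSSZ}. So these failures of square cannot by themselves raise the
lower bound for $\PH_2(\omega_3)$ beyond that level.

\begin{question}
Does $\PH_2(\omega_3)$ hold after successive L\'evy collapses of two supercompact
cardinals to $\omega_2$ and $\omega_3$? Is it consistent relative to a Woodin limit
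of Woodin cardinals?
\end{question}

\begin{question}
Let $\nu$ be uncountable regular and let $n\geq1$. If $\check H^{n+1}(\nu^+,A)=0$
for every $A$, must $\check H^n(\nu,A)=0$ for every $A$?
\end{question}

\begin{question}
Does $\check H^2(\omega_3,\Z)=0$ alone imply the failure of $\square(\omega_2)$?
\end{question}

\end{document}
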